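\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\centerline{\Large\bf Monotonic convergence at the optimal rate}
\centerline{\Large\bf for fixed-point search with pairwise equal phase shifts}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The recursive fixed-point search with equal phase shifts $\theta\le\pi/2$ converges monotonically but loses Grover's quadratic speedup. The search of Yoder, Low and Chuang keeps the speedup but does not converge. We construct a unitary search with pairwise equal phase shifts that has both properties and needs no bound on the initial success probability $\lambda$. We also determine the best possible rate of convergence. One search can reach every failure probability $e^{-k}$ within $O(\tau_k/\sqrt\lambda)$ queries, for a nondecreasing sequence $\tau_k$, if and only if $\sum_k1/\tau_k<\infty$. The lower bound holds for all quantum algorithms, and its constant is sharp.
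\end{abstract}

\section{Introduction}

Grover's algorithm finds one of $M$ marked items among $N$ with $O(\sqrt{N/M})$ queries \cite{Grover97,BBHT}. It rotates the state in a plane, so a run that lasts too long carries the state past the target. Fixed-point search \cite{Grover05} was introduced to prevent this when $M$ is unknown.

We first fix the notation. Let $U$ be a unitary operator, $|s\rangle$ the start state and $\Pi$ the projector on the marked states. The selective phase shifts are
\begin{equation}
R_s^\theta=I-(1-e^{i\theta})|s\rangle\langle s|,\qquad
R_t^\theta=I-(1-e^{i\theta})\Pi .
\end{equation}
Put $\lambda=\|\Pi U|s\rangle\|^2$ and $\epsilon=1-\lambda$, and assume $0<\epsilon<1$. For a database, $\lambda=M/N$. As in \cite{Tulsi}, one application of $R_t^\theta$ counts as one query. It can be built from two calls to a Boolean oracle.

Li, Li, Huang and Li \cite{Li} studied the Phase-$\theta$ search $U_0=U$, $U_{m+1}=U_mR_s^\theta U_m^\dagger R_t^\theta U_m$. Level $m$ makes $(3^m-1)/2$ queries, and the failure probabilities satisfy
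\begin{equation}
\epsilon^{(m+1)}=\epsilon^{(m)}\bigl[1-2(1-\cos\theta)(1-\epsilon^{(m)})\bigr]^2. \label{old}
\end{equation}
They showed that, for $\theta\in(0,\pi]$, the search converges to the target for every $\epsilon$ exactly when $\theta\le\pi/2$, and that the convergence is then monotonic. The case $\theta=\pi/3$ is Grover's \cite{Grover05}. All these convergent searches need $\Omega(\lambda^{-0.68})$ queries (Section 4).

Yoder, Low and Chuang \cite{YLC} recovered the quadratic speedup by giving up monotonic convergence. For a tolerance $\delta$ chosen in advance, their sequence of $q$ queries fails with probability at most $\delta^2$ once $2q+1\ge\ln(2/\delta)/\sqrt\lambda$. Beyond that point its failure probability oscillates between $0$ and $\delta^2$. The version in \cite{GSLW} also takes the tolerance as an input. Searches with intermediate measurements or damping reach the Grover scale without such an input \cite{BBHT,Mizel,FH}, but they are not unitary on the search register. Lower bounds for one prescribed tolerance were given in \cite{BCWZ}.

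Here we ask how fast a single search can reach all tolerances. Given a list $\Theta=(\theta_1,\dots,\theta_q)$, put
\begin{equation}
V_0=U,\qquad V_j=UR_s^{\theta_j}V_{j-1}^\dagger R_t^{\theta_j}U\quad(1\le j\le q). \label{new}
\end{equation}
Each step adds one query and one pair of equal phase shifts. No measurement or extra register is used. For $q=1$ this is the Phase-$\theta$ transformation, and for $\Theta=(\pi,\dots,\pi)$ it is Grover's original algorithm.

A \emph{Phase-$\Theta$ search} is a choice, independent of $\lambda$, of one list of each length $q$. We write $V^{(q)}$ for the resulting operator and $\epsilon_q=1-\|\Pi V^{(q)}|s\rangle\|^2$ for its failure probability. We call the search \emph{monotonic} if $\epsilon_q$ decreases strictly to $0$ in $q$ for every $\epsilon$, and increases strictly in $\epsilon$ for every $q$. Thus neither an extra query nor an extra marked item can do harm.

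A \emph{schedule} is a nondecreasing sequence $\tau_1,\tau_2,\dots$ in $(0,\infty]$ with $\tau_1<\infty$. A search \emph{follows} the schedule if, for all $q$, $\lambda$ and $k$,
\begin{equation}
q\ge\tau_k/\sqrt\lambda\quad\Longrightarrow\quad\epsilon_q\le e^{-k}. \label{follow}
\end{equation}
The case $k=1$ is already the quadratic speedup. We prove the following results.

\medskip
(1). Every schedule with $\sum_k1/\tau_k\le1/2$ is followed by a monotonic Phase-$\Theta$ search. An example is $\tau_k=8k\ln^2(k+1)$.

(2). No quantum search follows a schedule with $\sum_k1/\tau_k>2\pi$, even with ancillas, measurements and adaptive choices. This excludes $\tau_k=O(k\ln(k+1))$.

(3). The constant $2\pi$ is sharp, and monotonic Phase-$\Theta$ searches approach it.

(4). The least $\rho$ for which one search reaches $e^{-k}$ within $\rho k/\sqrt\lambda$ queries for all $k\le r$ is $(1+o(1))\ln r/(2\pi)$.
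\medskip

Result (1) is proved in Section 2, and results (2)--(4) in Section 3. Section 4 compares the rates with those of earlier searches. Our lists of phases depend on $q$, as do those of \cite{YLC}, and Section 4 shows that this cannot be avoided.

\section{Convergence of the Phase-$\Theta$ search for any number of queries}

Write $\lambda=\sin^2\phi$ with $0<\phi<\pi/2$, and $x=\cos\phi=\sqrt\epsilon$. The failure amplitude will be a product of monotonic polynomials, each acting on its own scale of $\lambda$. Multiplying factors of summable widths is the device used by Ingham \cite{Ingham} for Fourier transforms. Sharing a budget among scales is also familiar from restart strategies \cite{LSZ}. Paragraphs (A), (B) and (C) supply the ingredients.

\medskip
(A). The first lemma gives a class of failure amplitudes that Eq.~(\ref{new}) can produce.

\medskip
\textbf{Lemma 1.} Let $P$ be a real odd polynomial of degree $2q+1$ with $0\le P\le1$ on $[0,1]$ and $P\ge1$ on $[1,\infty)$. Then some list $(\theta_1,\dots,\theta_q)$ has failure probability $P(\sqrt\epsilon)^2$ for every $\epsilon$.

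\medskip
This is a form of the representation theorem of quantum signal processing \cite{LYC,GSLW}; see \cite{WDL,RC} for phase lists with a symmetry. Appendix A proves it in our notation and shows how to find the phases.

\medskip
(B). Fix $\nu\ge1$. Let $p_n=C_n^{(\nu)}/C_n^{(\nu)}(1)$ be the normalized Gegenbauer polynomial. It has degree $n$, the parity of $n$ and simple zeros, and it satisfies \cite[Section 4.7]{Szego}
\begin{gather}
(1-x^2)p_n''-(2\nu+1)xp_n'+n(n+2\nu)p_n=0, \label{ode}\\
\begin{aligned}
(1-x^2)p_n'&=(n+2\nu)(xp_n-p_{n+1}),\\
(1-x^2)p_{n+1}'&=(n+1)(p_n-xp_{n+1}).
\end{aligned}\label{contig}
\end{gather}
Define $f_0=1$ and
\begin{equation}
f_n(x)=p_n(x)^2+\frac{(1-x^2)p_n'(x)^2}{n(n+2\nu)}\qquad(n\ge1). \label{sonin}
\end{equation}
This is Sonin's envelope of $p_n^2$. The arguments for (1.1) and (1.2) below come from the classical study of the extrema of $p_n$ \cite[Chapter 7]{Szego}, \cite{Szasz}.

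\medskip
\textbf{Property 1.}

(1.1). $f_n$ is an even polynomial of degree $2n$. It is positive and nondecreasing on $[0,\infty)$, and $f_n(1)=1$.

(1.2). $f_{n+1}(x)<f_n(x)$ for $0\le x<1$.

(1.3). If $\nu=1$ and $(n+1)^2\lambda\ge4$, then $f_n(\sqrt\epsilon)\le\dfrac{7}{3(n+1)^2\lambda}\le\dfrac7{12}$.

\medskip
Proof. For (1.1), let $n\ge1$. The coefficient of $x^{2n}$ in $f_n$ is that of $p_n^2$ times $1-n/(n+2\nu)$, which is not zero. Eq.~(\ref{ode}) gives
\[
f_n'(x)=\frac{4\nu x\,p_n'(x)^2}{n(n+2\nu)} .
\]
Also $f_n(0)>0$, because $p_n$ has no double zero. This proves (1.1).

By Eq.~(\ref{contig}), for $n\ge0$,
\[
p_n^2+\frac{(1-x^2)(p_n')^2}{(n+2\nu)^2}
=\frac{p_n^2-2xp_np_{n+1}+p_{n+1}^2}{1-x^2}
=p_{n+1}^2+\frac{(1-x^2)(p_{n+1}')^2}{(n+1)^2}.
\]
The left side is at most $f_n$ and the right side is at least $f_{n+1}$. Equality in both places would force $p_n'(x)=p_{n+1}'(x)=0$. Eq.~(\ref{contig}) would then give $p_n(x)=x^2p_n(x)$, so $x$ would be a double zero of $p_n$. This proves (1.2).

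For (1.3), put $m=n+1$. When $\nu=1$ we have $p_n(\cos\phi)=\sin m\phi/(m\sin\phi)$ and $n(n+2\nu)=m^2-1$. By the Cauchy--Schwarz inequality,
\[
(1-x^2)(p_n')^2=\frac{(m\cos m\phi-\cot\phi\sin m\phi)^2}{m^2\lambda}
\le\frac{m^2-1+1/\lambda}{m^2\lambda}.
\]
Hence $m^2\lambda f_n\le2+1/((m^2-1)\lambda)$. This is at most $7/3$, since $(m^2-1)\lambda\ge3$. \hfill$\square$

\medskip
(C). Let $w_0,w_1,\dots$ be nonnegative weights with $0<\sum_jw_j\le1$. We share the queries among the indices $j$ by Jefferson's rule of apportionment. List the pairs of integers $(j,i)$ with $w_j>0$ and $i\ge1$ in increasing order of $i/w_j$, breaking ties by $j$. At most $T$ pairs have $i/w_j\le T$, so the list is well defined. Let $n_j=n_j(q)$ count the pairs with first entry $j$ among the first $q$ pairs. These $q$ pairs include all those with $i/w_j\le q$. Therefore
\begin{equation}
\sum_{j\ge0}n_j=q,\qquad n_j\ge\lfloor w_jq\rfloor . \label{quota}
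\end{equation}
Passing from $q$ to $q+1$ raises exactly one $n_j$ by one.

Put $P_q(x)=x^{2n_0+1}\prod_{j\ge1}f_{n_j}(x)$. By property (1.1), $P_q$ has degree $2q+1$ and satisfies the hypotheses of Lemma 1. Together with property (1.2), this gives the following.

\medskip
\textbf{Property 2.} For every $\nu\ge1$ and every such sequence of weights, there is a Phase-$\Theta$ search with
\begin{equation}
\epsilon_q=\epsilon^{2n_0+1}\prod_{j\ge1}f_{n_j}(\sqrt\epsilon)^2 . \label{product}
\end{equation}
Every factor lies in $(0,1]$. The product decreases strictly in $q$ and increases strictly in $\epsilon$.

\subsection{When $\sum_k1/\tau_k\le1/2$, a monotonic search follows the schedule.}

\textbf{Theorem 1.} Let $(\tau_k)$ be a schedule with $\sum_k1/\tau_k\le1/2$, and put $w_0=1-2\sum_k1/\tau_k$. Then some monotonic Phase-$\Theta$ search follows $(\tau_k)$ and also satisfies $\epsilon_q\le\epsilon^{2\lfloor w_0q\rfloor+1}$ for all $q$ and $\epsilon$.

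\medskip
Proof. Use Property 2 with $\nu=1$ and $w_j=2/\tau_j$ for $j\ge1$. The last assertion follows from Eqs.~(\ref{quota}) and (\ref{product}). Since $n_1\to\infty$ as $q\to\infty$, property (1.3) gives $\epsilon_q\to0$. So the search is monotonic.

Suppose $q\sqrt\lambda\ge\tau_k$. For $1\le j\le k$, Eq.~(\ref{quota}) gives
\[
(n_j+1)\sqrt\lambda>w_jq\sqrt\lambda\ge2\tau_k/\tau_j\ge2 .
\]
By property (1.3), each of these $k$ factors in Eq.~(\ref{product}) is at most $49/144<e^{-1}$. Hence $\epsilon_q\le e^{-k}$. \hfill$\square$

\medskip
Example 1. Let $\tau_k=8k\ln^2(k+1)$. The first three terms of $\sum_k1/(k\ln^2(k+1))$ add up to less than $2.68$. The others add up to less than $\int_3^\infty dy/(y\ln^2y)=1/\ln3<0.92$. Thus $\sum_k1/\tau_k<0.45$ and $w_0>1/10$. We obtain one monotonic search which, for every $M\ge1$ and every $k$, fails with probability at most $e^{-k}$ as soon as
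\[
q\ge8k\ln^2(k+1)\sqrt{N/M}.
\]
It also satisfies $\epsilon_{10q}\le\epsilon^{2q+1}$, which is the failure probability of the Phase-$\pi/3$ search with $q$ queries. So it never needs more than ten times as many queries as that search, while for small $M/N$ it is quadratically faster.

\subsection{A run can be continued without a fresh start state.}

In the Phase-$\theta$ search each level continues from the state left by the level before. The search of Theorem 1 can be run in this way at a constant cost, simply by uncomputing. Let level $0$ be $V^{(1)}|s\rangle$, and pass from level $m$ to level $m+1$ by applying $V^{(2^{m+1})}(V^{(2^m)})^\dagger$.

This defines one infinite unitary circuit. At level $m$ it has made $3\cdot2^m-2$ queries, and its failure probability $\epsilon_{2^m}$ decreases strictly to $0$. The first level with $2^m\ge\tau_k/\sqrt\lambda$ is reached after fewer than $6\tau_k/\sqrt\lambda$ queries. As in \cite{Grover05,Li}, the guarantee concerns completed levels.

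\section{The best possible rate of convergence}

\subsection{When $\sum_k1/\tau_k>2\pi$, no quantum search follows the schedule.}

By a \emph{general search} we mean a quantum algorithm for each $N$ and $q$ that makes at most $q$ queries and outputs one of the $N$ items. A query may be a call to the Boolean oracle or a controlled $R_t^\theta$. Ancillas, measurements and adaptive choices are allowed. Such a search follows a schedule if Eq.~(\ref{follow}) holds, with $\lambda=M/N$, for every $N$ and every marked set of size $0<M<N$. A Phase-$\Theta$ search started from the uniform superposition is a general search.

The next lemma is a polynomial case of the logarithmic integral of Paley and Wiener, known in control theory as Bode's integral.

\medskip
\textbf{Lemma 2.} Let $E$ be a real polynomial of degree at most $L$ with $E(0)=1$ and $0\le E\le1$ on $[0,1]$. Then
\begin{equation}
\int_0^\infty-\ln E\Bigl(\frac1{1+y^2}\Bigr)\,dy\le\pi L. \label{area}
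\end{equation}
Equality holds if $E$ has $L$ roots in $(0,1]$, counted with multiplicity.

\medskip
Proof. Write $E(\lambda)=\prod_{i=1}^d(1-c_i\lambda)$ with $d\le L$ and complex $c_i$. Choose $b_i$ with $b_i^2=1-c_i$ and $\operatorname{Re}b_i\ge0$. Then
\[
1-\frac{c_i}{1+y^2}=\frac{1+b_i^2/y^2}{1+1/y^2}.
\]
We use the standard integral $\int_0^\infty\ln|1+b^2/y^2|\,dy=\pi\operatorname{Re}b$, valid for $\operatorname{Re}b\ge0$. It shows that the left side of Eq.~(\ref{area}) equals $\pi\sum_{i=1}^d(1-\operatorname{Re}b_i)\le\pi L$. A root in $(0,1]$ has $c_i\ge1$, and so $\operatorname{Re}b_i=0$. \hfill$\square$

\medskip
\textbf{Theorem 2.} If a general search follows $(\tau_k)$, then $\sum_k1/\tau_k\le2\pi$.

\medskip
Proof. Fix $q\ge1$. We use the polynomial method \cite{Beals}. Let $\xi_i\in\{0,1\}$ indicate whether item $i$ is marked, and defer all measurements to the end. The entries of a query are affine functions of $\xi$. Hence the probability $a_i(\xi)$ of the output $i$ is a polynomial of degree at most $2q$. The failure probability $\sum_ia_i(\xi)(1-\xi_i)$ has degree at most $2q+1$.

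Mark each item independently with probability $\lambda$, and let $E_N(\lambda)$ be the mean failure probability. Then $E_N$ satisfies the hypotheses of Lemma 2 with $L=2q+1$.

Suppose $0<\lambda<1$ and $q\sqrt\lambda>\tau_k$. By the law of large numbers, the probability that $M<N$ and $q\sqrt{M/N}\ge\tau_k$ tends to $1$ as $N\to\infty$. Thus $\liminf_N(-\ln E_N(\lambda))\ge k$. Since the schedule is nondecreasing, for $y>0$ we get
\[
\liminf_{N\to\infty}\Bigl[-\ln E_N\Bigl(\frac1{1+y^2}\Bigr)\Bigr]\ge\#\{k:\ y^2<q^2/\tau_k^2-1\}.
\]
Integrate over $y$, apply Fatou's lemma and Lemma 2, and divide by $q$. This gives
\[
\sum_{k:\ \tau_k<q}\sqrt{\tau_k^{-2}-q^{-2}}\le2\pi+\frac\pi q .
\]
The theorem follows by monotone convergence as $q\to\infty$. \hfill$\square$

\medskip
Theorems 1 and 2 together give a complete criterion.

\medskip
\textbf{Corollary 1.} For any schedule $(\tau_k)$, the following are equivalent.

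(a). $\sum_k1/\tau_k<\infty$.

(b). A monotonic Phase-$\Theta$ search follows a constant multiple of $(\tau_k)$.

(c). A general search follows a constant multiple of $(\tau_k)$.

\noindent More precisely, if a general search follows $(\tau_k)$, then a monotonic Phase-$\Theta$ search follows $(4\pi\tau_k)$.

\subsection{The constant $2\pi$ cannot be lowered.}

To approach $2\pi$ we take $\nu$ large and use the whole profile of each factor $f_n$. The next lemma is proved in Appendix B.

\medskip
\textbf{Lemma 3.} For each $\nu\ge1$ there is a continuous, nondecreasing and unbounded function $H:[0,\infty)\to[0,\infty)$ with these two properties.

(a). As $\lambda\to0$, $-2\ln f_{\lfloor u/\sqrt\lambda\rfloor}(\sqrt{1-\lambda})\to H(u)$, uniformly for $u$ in bounded intervals.

(b). $\displaystyle\int_1^\infty\frac{H(u)}{u^2}\,du\ge2\pi-\frac{2\pi+4}{2\nu+1}$.

\medskip
\textbf{Theorem 3.} For every $c<2\pi$ there is a constant $C$ with the following property. If $(\tau_k)$ is a schedule, $\tau_k/k$ is nondecreasing and
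\begin{equation}
\frac C{\tau_1}+\sum_k\frac1{\tau_k}\le c, \label{sharp}
\end{equation}
then a monotonic Phase-$\Theta$ search follows $(\tau_k)$.

\medskip
Proof. We may assume $c\ge1$. By Lemma 3(b), choose $\nu$, $K>1$ and $0<\eta<1$ such that
\begin{equation}
\int_1^K\frac{H(u)}{u^2}\,du\ge c(1+\eta). \label{mass}
\end{equation}
Choose $K'\ge K$ with $H(K')\ge cK+1$. By Lemma 3(a) and property (1.2), there is $\lambda_0>0$ such that
\begin{equation}
-2\ln f_n(\sqrt\epsilon)\ge H(u)-\eta
\quad\text{if }\lambda\le\lambda_0,\ 0\le u\le K',\ n\ge\lfloor u/\sqrt\lambda\rfloor. \label{approx}
\end{equation}
All these constants depend only on $c$. Put $C=c(K'+\lambda_0^{-1/2})$ and
\[
w_0=\frac1{\sqrt{\lambda_0}\,\tau_1},\qquad w_1=\frac{K'}{\tau_1},\qquad w_j=\frac1{c\tau_j}\quad(j\ge2).
\]
By Eq.~(\ref{sharp}), $\sum_jw_j\le1$. Take the search of Property 2. Since $w_0>0$, its failure probability tends to $0$, so it is monotonic.

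Suppose $q\sqrt\lambda\ge\tau_k$. Then $n_j\ge\lfloor w_j\tau_k/\sqrt\lambda\rfloor$ for every $j$. We check that $-\ln\epsilon_q\ge k$ in three cases.

Case 1. $\lambda>\lambda_0$. Since $-\ln\epsilon\ge\lambda$ and $2n_0+1\ge w_0q$,
\[
-\ln\epsilon_q\ge w_0q\lambda\ge w_0\tau_k\sqrt{\lambda_0}=\tau_k/\tau_1\ge k .
\]

Case 2. $\lambda\le\lambda_0$ and $k\le cK$. Here $w_1\tau_k\ge K'$. Eq.~(\ref{approx}), applied to the factor $j=1$, gives $-\ln\epsilon_q\ge H(K')-\eta\ge cK\ge k$.

Case 3. $\lambda\le\lambda_0$ and $k>cK$. For $1\le j\le k$ we have $w_j\tau_k\ge\tau_k/(c\tau_j)\ge k/(cj)$. Let $H_K(u)=H(\min(u,K))$, which is nondecreasing. By Eq.~(\ref{approx}),
\[
-\ln\epsilon_q+k\eta\ge\sum_{j=1}^kH_K\Bigl(\frac k{cj}\Bigr)
\ge\int_1^kH_K\Bigl(\frac k{cy}\Bigr)dy
=\frac kc\int_{1/c}^{k/c}\frac{H_K(u)}{u^2}\,du .
\]
The last range of integration contains $[1,K]$. By Eq.~(\ref{mass}), the right side is at least $k(1+\eta)$. \hfill$\square$

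\medskip
\textbf{Corollary 2.} Let $\rho_r$ be the infimum of the numbers $\rho$ for which some search follows the schedule $\tau_k=\rho k$ for $k\le r$, $\tau_k=\infty$ for $k>r$. Then
\[
\rho_r=(1+o(1))\frac{\ln r}{2\pi}\qquad(r\to\infty),
\]
both for general searches and for monotonic Phase-$\Theta$ searches. In particular, Theorem 2 is false with any constant smaller than $2\pi$.

\medskip
Proof. Let $h_r=\sum_{k\le r}1/k$, so that $\sum_k1/\tau_k=h_r/\rho$. Theorem 2 gives $\rho_r\ge h_r/(2\pi)$. For each $0<c<2\pi$, Theorem 3 applies with $\rho=(h_r+C)/c$. Let $r\to\infty$ and then $c\to2\pi$. \hfill$\square$

\section{A comparison with other fixed-point searches}

\subsection{A monotonic Phase-$\theta$ recursion needs $\Omega(\lambda^{-0.68})$ queries.}

Allow the phase $\theta\in[0,\pi]$ in Eq.~(\ref{old}) to depend on the level, and suppose that no level increases the failure probability for any $\epsilon$. By continuity, $\epsilon^{(m)}$ takes every value in $(0,1)$ as $\epsilon$ varies. Small values force $|2\cos\theta-1|\le1$, that is, $\theta\le\pi/2$ at each level. Eq.~(\ref{old}) then gives
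\[
1-\epsilon^{(m+1)}\le(5-4\cos\theta)(1-\epsilon^{(m)})\le5(1-\epsilon^{(m)}).
\]
Success with probability $1/2$ therefore requires $2q+1=3^m\ge(2\lambda)^{-\log_53}$, where $\log_53>0.68$. Theorem 1 lowers this exponent to $1/2$.

\subsection{The Chebyshev search loses either convergence or the speedup.}

Let $L=2q+1$ and $\cosh a=1/\delta$, where $0<\delta<1$. The sequence of \cite{YLC} fails with probability
\[
E(\lambda)=\delta^2\,T_L\bigl(\cosh(a/L)\sqrt{1-\lambda}\bigr)^2,
\]
where $T_L$ is the Chebyshev polynomial.

Case 1. $\delta$ is fixed. For fixed $\lambda$ we have $E=\delta^2\cos^2(L\phi+O(1/L))$, which does not tend to $0$.

Case 2. $\delta\to0$ as $q\to\infty$. All $L$ roots of $E$ lie in $(0,1]$, so $E(\lambda)\ge1-\lambda|E'(0)|$ on $[0,1]$. Here
\[
|E'(0)|=L\tanh a\,\coth(a/L)\le L+L^2/a=o(q^2).
\]
The success probability is thus at most $o(q^2)\lambda$, and $O(1/\sqrt\lambda)$ queries no longer suffice.

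\medskip
Remark. For one tolerance known in advance, the sequence of \cite{YLC} remains the better choice. It reaches $e^{-k}$ with about $k/(4\sqrt\lambda)$ queries when $k$ is large and $\lambda$ is small. By Corollary 2, serving all $k\le r$ at once multiplies the constant $1/4$ by $(2/\pi+o(1))\ln r$.

\subsection{The phases must depend on the number of queries.}

Take any infinite lists $(\alpha_q)$ and $(\beta_q)$ independent of $\lambda$. Put $|\psi_0\rangle=U|s\rangle$ and $|\psi_q\rangle=UR_s^{\alpha_q}U^\dagger R_t^{\beta_q}|\psi_{q-1}\rangle$.

\medskip
\textbf{Lemma 4.} Suppose $\|\Pi\psi_q\|\to1$ for one value of $\lambda\in(0,1)$. Then $\|\Pi\psi_q\|\le o(q)\sqrt\lambda$ uniformly in $\lambda$, so these states follow no schedule.

\medskip
Proof. With $\chi_q=R_t^{\beta_q}\psi_{q-1}$ we have
\[
\psi_q=\chi_q-(1-e^{i\alpha_q})\langle\psi_0|\chi_q\rangle\,\psi_0 .
\]
At the given $\lambda$, the unmarked parts of $\psi_q$ and $\chi_q$ tend to $0$, and $|\langle\psi_0|\chi_q\rangle|\to\sqrt\lambda$. Applying $I-\Pi$ shows that $|1-e^{i\alpha_q}|\to0$. For every $\lambda$, applying $\Pi$ gives $\|\Pi\psi_q\|\le\|\Pi\psi_{q-1}\|+|1-e^{i\alpha_q}|\sqrt\lambda$. Summing over $q$ proves the lemma. \hfill$\square$

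\medskip
So a convergent search of this form with the quadratic speedup must either choose its phases for the given $q$, as in Section 2.1, or be read at selected levels, as in Section 2.2.

\subsection{Measurements do not give an exponential tail.}

Consider an algorithm that stops on a verified marked item after a random number $T$ of queries, as in \cite{BBHT,Mizel,FH}. The mean of $T$ can be $O(\sqrt{N/M})$. However, there are no constants $A\ge1$ and $a>0$ such that
\[
\Pr(T>q)\le A\exp\bigl(-aq\sqrt{M/N}\bigr)
\]
for all $q$, $N$ and nonempty marked sets. Otherwise, cutting the algorithm off after $q$ queries would give a general search that follows $\tau_k=(k+\ln A)/a$, contrary to Theorem 2.

\section{Summary}

Pairwise equal phase shifts suffice for a unitary search that keeps the quadratic speedup and converges monotonically for every initial failure probability. Up to a constant factor in the number of queries, the attainable schedules are exactly those with $\sum_k1/\tau_k<\infty$, and no other quantum algorithm attains more. The supremum of this sum over attainable schedules is $2\pi$. The failure probabilities are explicit, while the phases come from a polynomial factorization; we have no closed formula for them.

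\section*{Appendix A}

Proof of Lemma 1. Write $U|s\rangle=\cos\phi\,|t^\perp\rangle+i\sin\phi\,|t\rangle$, where $|t\rangle$ is a marked and $|t^\perp\rangle$ an unmarked unit vector. Put $|s^\perp\rangle=U^\dagger(i\sin\phi\,|t^\perp\rangle+\cos\phi\,|t\rangle)$. Let $X,Y,Z$ be the Pauli matrices. From the basis $(s,s^\perp)$ to the basis $(t^\perp,t)$, the matrix of $U$ is $W=e^{i\phi X}$. Up to scalar phases, $R_s^\theta=e^{i\theta Z/2}$ in the first basis and $R_t^\theta=e^{-i\theta Z/2}$ in the second.

Let $\mathcal C_q$ be the set of matrix functions
\[
Q=P(x)I+i\sin\phi\,\bigl(A(x)X+B(x)Y\bigr),\qquad P^2+(1-x^2)(A^2+B^2)=1,
\]
where $P$ is a real odd polynomial of degree at most $2q+1$, and $A,B$ are real even polynomials of degree at most $2q$. Let $\mathcal C_{-1}$ be empty. The map $D_\gamma(Q)=e^{i\gamma Z/2}Qe^{-i\gamma Z/2}$ fixes $P$ and rotates the pair $(A,B)$, and $Q^\dagger=D_\pi(Q)$. Since $X$ and $Y$ anticommute,
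\begin{equation}
W^{\pm1}QW^{\pm1}=(PI+i\sin\phi\,AX)W^{\pm2}+i\sin\phi\,BY . \label{sandwich}
\end{equation}
In particular, $Q\in\mathcal C_q$ implies $WQW\in\mathcal C_{q+1}$. By induction, the matrix of $V_j$ in Eq.~(\ref{new}) equals $Q_j\in\mathcal C_j$ up to a scalar phase, where
\[
Q_0=W,\qquad Q_j=W\,D_{\theta_j+\pi}(Q_{j-1})\,W .
\]

Step 1. The given $P$ belongs to some $Q\in\mathcal C_q\setminus\mathcal C_{q-1}$.

Write $P(x)=x\,p(x^2)$. Since $P(1)=1$, the function $S(v)=(1-v\,p(v)^2)/(1-v)$ is a polynomial of degree $2q$. It is nonnegative for $v\ge0$ by the hypotheses on $P$, and it is positive for $v<0$. Pairing its conjugate roots writes $S$ as the sum of the squares of two real polynomials of degree at most $q$. Substituting $v=x^2$ gives $A$ and $B$.

Step 2. Every $Q\in\mathcal C_q\setminus\mathcal C_{q-1}$ equals $\pm D_\gamma(Q_q)$ for some $\gamma,\theta_1,\dots,\theta_q$.

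For $q=0$ we have $P=\pm x$ and $A^2+B^2=1$, so the claim holds. Let $q\ge1$. Let $a$ be the coefficient of $x^{2q+1}$ in $P$, and let $\alpha,\beta$ be those of $x^{2q}$ in $A,B$. Then $a^2=\alpha^2+\beta^2$, and $a\ne0$ because $Q\notin\mathcal C_{q-1}$. After applying some $D_\gamma$ we may assume $\alpha=a$ and $\beta=0$. Then $\deg B\le2q-2$.

Put $z=e^{i\phi}$ and $g(z)=P(\cos\phi)+i\sin\phi\,A(\cos\phi)$. This is a Laurent polynomial with real coefficients and odd exponents, and its highest term is $4^{-q}az^{2q+1}$. The product
\[
g(z)g(1/z)=1-\sin^2\phi\,B(\cos\phi)^2
\]
has no exponent above $4q-2$. Hence the lowest exponent of $g$ is at least $3-2q$, and all exponents of $z^{-2}g(z)$ lie between $-(2q-1)$ and $2q-1$.

By Eq.~(\ref{sandwich}), this says that $Q'=W^{-1}QW^{-1}\in\mathcal C_{q-1}$. Also $Q'\notin\mathcal C_{q-2}$, since otherwise $Q\in\mathcal C_{q-1}$. By induction, $Q'=\pm D_{\gamma'}(Q_{q-1})$. The choice $\theta_q=\gamma'-\pi$ gives $Q=\pm Q_q$.

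Finally, $D_\gamma$ does not change diagonal entries. Steps 1 and 2 therefore give $|\langle t^\perp|V_q|s\rangle|^2=P(x)^2$. \hfill$\square$

\section*{Appendix B}

Proof of Lemma 3. Let $\omega$ be the probability density on $[-1,1]$ proportional to $(1-v^2)^{\nu-1}$. Its second moment is $1/(2\nu+1)$. Poisson's integral for the Bessel function reads
\[
\Lambda(z):=\Gamma(\nu+\tfrac12)(2/z)^{\nu-1/2}J_{\nu-1/2}(z)=\int_{-1}^1e^{izv}\omega(v)\,dv .
\]
We use three classical facts.

(i). $\Lambda(z)=\prod_l(1-z^2/z_l^2)$ with distinct positive numbers $z_l$ \cite[Chapter XV]{Watson}.

(ii). $p_n(\cos(z/n))\to\Lambda(z)$ uniformly on bounded subsets of $\mathbb C$. This is the Mehler--Heine formula \cite[Theorem 8.1.1]{Szego}.

(iii). Let $G$ be entire of exponential type, bounded on the real axis, and without zeros in $\operatorname{Im}z\ge0$. Then there is a real $\sigma$ such that, for all $y>0$,
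\begin{equation}
\frac{\ln|G(iy)|}y=\sigma+\frac1\pi\int_{-\infty}^\infty\frac{\ln|G(u)|}{u^2+y^2}\,du, \label{poisson}
\end{equation}
and the integral converges absolutely \cite[Section 6.5]{Boas}.

Define
\begin{equation}
G(z)=\Lambda(z)+i\Lambda'(z)=\int_{-1}^1e^{izv}(1-v)\omega(v)\,dv \label{G}
\end{equation}
and, for real $u$,
\[
H(u)=-4\ln|G(u)|=-2\ln\bigl(\Lambda(u)^2+\Lambda'(u)^2\bigr).
\]
The same function $\Lambda^2+(\Lambda')^2$ arises as the limiting survival probability of the weakly measured search of Fang and Heunen \cite{FH}, with their parameter $b=4\nu$.

By (i), $G$ has no real zero, so $H$ is continuous. Since $(1-v)\omega(v)$ is a probability density, $|G(u)|\le1$ and $H\ge0$. The Riemann--Lebesgue lemma gives $H(u)\to\infty$.

(a). The convergence in (ii) may be differentiated. By Eq.~(\ref{sonin}), $f_n(\cos(z/n))\to\Lambda(z)^2+\Lambda'(z)^2$ uniformly on bounded sets. Fix $u>0$ and let $n=\lfloor u/\sqrt\lambda\rfloor$. As $\lambda\to0$ we have $n\to\infty$ and $n\phi\to u$, so $-2\ln f_n(\cos\phi)\to H(u)$. For $u=0$ both sides vanish.

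By property (1.2), the approximating functions are nondecreasing in $u$, and hence so is $H$. Pointwise convergence of monotonic functions to a continuous limit is uniform on compact intervals. This proves (a).

(b). For $\operatorname{Im}z>0$, fact (i) shows that $\Lambda(z)\ne0$ and that
\[
\frac{\Lambda'(z)}{\Lambda(z)}=\sum_l\Bigl(\frac1{z-z_l}+\frac1{z+z_l}\Bigr)
\]
has negative imaginary part. A zero of $G$ would require $\Lambda'/\Lambda=i$. So $G$ has no zero there, and (iii) applies.

Let $y\to\infty$ in Eq.~(\ref{poisson}). The integral tends to $0$ by dominated convergence. The left side tends to $1$, because the support of the density in Eq.~(\ref{G}) begins at $v=-1$. Hence $\sigma=1$.

Now let $y\to0$. Eq.~(\ref{G}) gives $G(iy)=1+y/(2\nu+1)+O(y^2)$. Since $|G|$ is even on the real axis, monotone convergence gives
\begin{equation}
\int_0^\infty\frac{H(u)}{u^2}\,du=2\pi\Bigl(1-\frac1{2\nu+1}\Bigr). \label{total}
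\end{equation}

For $0\le u\le1$ we have $|G(u)|\ge\Lambda(u)\ge1-u^2/(4\nu+2)$. Since $-\ln(1-v)\le2v$ for $0\le v\le1/2$, it follows that $H(u)\le4u^2/(2\nu+1)$. The interval $[0,1]$ therefore contributes at most $4/(2\nu+1)$ to Eq.~(\ref{total}). This proves (b). \hfill$\square$

\end{document}
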